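# The exact bias and risk of functional kernel regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraty, Mas and Vieu expanded the bias of the functional Nadaraya–Watson estimator as a constant times the bandwidth h, plus o(h). We show that this constant vanishes for every differentiable regression function, over a large class of designs in Hilbert space, and we find the true leading term. For regular functionals it is a Laplacian-plus-drift term on an explicit scale ρ(h) = o(h²). For log-concave designs we also obtain the variance constant and asymptotic normality for kernels that vanish at the boundary. No assumption on small-ball asymptotics is needed. For Gaussian designs we determine the exact minimax risk, at Cameron–Martin points, over functionals with bounded trace-class Hessian. For Brownian covariates the optimal mean squared error is an explicit constant times (log n)⁻⁴.

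## 1. Setting and previous results

Let $\mathcal H$ be a separable infinite-dimensional Hilbert space. We observe $n$ independent copies of $(X,Y)\in\mathcal H\times\mathbb R$, where
$$Y=r(X)+\varepsilon,\qquad E[\varepsilon\mid X]=0,\qquad E[\varepsilon^2\mid X]=\sigma^2(X).$$
Fix $\chi$ in the support of $X$. Assume that $r$ and $\sigma^2(\cdot)$ are continuous at $\chi$, and that $\sigma^2:=\sigma^2(\chi)>0$. The kernel $K\ge0$ is bounded, Borel, positive near $0$ and zero outside $[0,1]$. Put
$$Z=X-\chi,\quad W=K(\|Z\|/h),\quad F(h)=P(\|Z\|\le h),\quad \hat r=\frac{\sum_iW_iY_i}{\sum_iW_i},$$
with $0/0=0$. The smoothing bias is
$$b(h)=E[W(r(X)-r(\chi))]/EW.$$
A bandwidth sequence is *admissible* if $h\to0$ and $nF(h)\to\infty$.

Let $\varphi(s)=E[r(X)-r(\chi)\mid\|Z\|=s]$. Ferraty, Mas and Vieu [1] assume that $\varphi'(0)$ exists, that $F(hs)/F(h)$ converges, and that $K$ is smooth and nonincreasing with $K(1)>0$. They obtain
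$$E\hat r-r(\chi)=\varphi'(0)\frac{M_0}{M_1}h+o(h)+O\Big(\frac1{nF(h)}\Big),\qquad \operatorname{Var}\hat r\sim\frac{M_2}{M_1^2}\frac{\sigma^2}{nF(h)},\tag{1}$$
with explicit constants $M_i$. They state asymptotic normality under the further hypothesis $\varphi'(0)\ne0$.

The strongest later results known to me are the following.

* **Limit theory.** Geenens [2] treats moments of all orders. Chowdhury and Chaudhuri [3] prove a central limit theorem without convergence of $F(hs)/F(h)$, for kernels bounded below on $[0,1]$. They also show that the bias can dominate at the optimal bandwidth. Schafgans and Zinde-Walsh [4] treat products of metric spaces. In [3, 4] the bias is controlled by a Hölder bound $O(h^\beta)$.
* **Local moments.** Mas [5] finds an equivalent, on a scale $o(h^2)$, for each fixed entry of the normalized local second-moment operator. He assumes independent coordinates, $K(1)>0$, and Gamma-variation of the density of $\|Z\|$.
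* **Small balls and bias.** Mas [6] proves Gamma-variation for centred balls when the coordinates are scaled i.i.d. variables. Under further conditions he writes the bias as a series of local second moments, hence $O(h^2)$, and notes that this bound is not sharp. He also proves logarithmic minimax lower bounds. The papers [5, 6] are the closest precursors of the present one.
* **Other estimators.** Local linear and local polynomial estimators are studied in [7, 8]. Polynomial rates are obtained in [8] for supersmooth $r$ and exponentially decaying spectra.

To my knowledge, the following results are new:

1. The exact bias without independence, Gamma-variation or $K(1)>0$ (Theorem 1).
2. A proof of Gamma-variation for shifted balls of log-concave designs, with the resulting variance constants (Theorem 2).
3. A trace-norm expansion of the local moments for every nondegenerate Gaussian design and every centre (Theorem 3).
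4. An exact minimax constant for nonparametric functional regression (Theorem 4).

These theorems use the Hilbert norm, whereas [1] allows Banach norms. Proposition 6 below holds for any norm and contains (1).

## 2. Results

Fix an orthonormal basis $(e_j)$. Write $x_j=\langle x,e_j\rangle$, and let $\partial_j$ be the derivative along $e_j$.

**(A1)** For each $j$ there are an open ball $U_j$ centred at $\chi$ and a bounded Borel function $\beta_j$ on $U_j$, continuous at $\chi$, such that
$$E\,\partial_jf(X)=-E[f(X)\beta_j(X)]$$
for every $C^1$ function $f$ with bounded gradient that vanishes outside a smaller concentric ball.

Thus $\beta_j$ is a local logarithmic derivative of the design. Condition (A1) holds if the coordinates are independent with densities $p_j$ that are positive and $C^1$ near $\chi_j$. In that case $\beta_j(x)=(\log p_j)'(x_j)$. The condition is preserved when the law is multiplied by a density $e^{-V}$ with $V$ of class $C^1$ near $\chi$, which replaces $\beta_j$ by $\beta_j-\partial_jV$. In particular, it holds at every point for every nondegenerate Gaussian law.

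**(A2)** On an open ball $U$ centred at $\chi$, the function $r$ is $C^2$ with bounded first and second derivatives. We have $U\subset U_j$ whenever $\partial_jr\not\equiv0$ on $U$. The series $\sum_j\partial_j^2r(y)$ and $\sum_j\beta_j(x)\partial_jr(y)$ converge uniformly in $x,y\in U$.

Every $C^2$ function of finitely many coordinates satisfies (A2). For a Gaussian design with covariance $\Sigma$, so does $r(x)=f(\Sigma x)$, for every $f\in C^2(\mathcal H)$ and every $\chi$. To check this, use the eigenbasis of $\Sigma$ and the relative compactness of $\nabla f(\Sigma U)$.

Define
$$\mathcal Lr=\sum_j\Big(\tfrac12\partial_j^2r(\chi)+\beta_j(\chi)\partial_jr(\chi)\Big),\qquad \rho=\rho(h)=\frac{h^2}{EW}\,E\int_{\|Z\|/h}^\infty uK(u)\,du .$$

**Theorem 1 (bias).** Assume (A1), and let $h\to0$.

(a) We have $\rho=o(h^2)$. If $r$ is Fréchet differentiable at $\chi$, then $b(h)=o(h)$, and $\varphi'(0)=0$ whenever it exists.

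(b) Under (A2),
$$b(h)=\rho\,(\mathcal Lr+o(1)).$$

So, under (A1), the hypothesis $\varphi'(0)\neq0$ of [1] excludes every differentiable $r$. In $\mathbb R^d$ the proof of (b) gives the classical bias formula, with $\rho\sim h^2/(d+2)$ for the uniform kernel.

Write $Q=\|Z\|^2/2$ and $q=h^2/2$. Let $P_h$ and $E_h$ denote conditioning on $Q\le q$, and put
$$\ell=E_h[q-Q],\qquad T=(q-Q)/\ell .$$
Then $\ell$ is the value of $\rho$ for the uniform kernel.

**(A3)** On $[0,1]$, $K(u)=(1-u^2)^\kappa K_0(u)$, where $\kappa\ge0$ and $K_0$ is bounded, and is continuous and positive at $1$.

**Theorem 2 (small balls, variance, normality).** Assume (A1) and (A3).

(a) Suppose that the law of $X$ is log-concave. Then, under $P_h$, the variable $T$ converges to the standard exponential law, in total variation and with all moments. Moreover $\rho\sim\ell$.

(b) Suppose that $\kappa=0$ or that the law of $X$ is log-concave. Put $c_\kappa=\Gamma(2\kappa+1)/\Gamma(\kappa+1)^2$. For every admissible bandwidth sequence,
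$$E\hat r-r(\chi)=b(h)+o\Big(\frac1{nF(h)}\Big),\qquad \operatorname{Var}\hat r\sim\frac{c_\kappa\sigma^2}{nF(h)}.$$
If also the conditional laws of $\varepsilon^2$ given $X=x$ are uniformly integrable for $x$ near $\chi$, then
$$\sqrt{nF(h)}\,\big(\hat r-r(\chi)-b(h)\big)\Rightarrow N(0,c_\kappa\sigma^2).$$

When (A2) also holds, the two theorems give
$$E(\hat r-r(\chi))^2=\rho^2(\mathcal Lr)^2+\frac{c_\kappa\sigma^2}{nF(h)}+o\Big(\rho^2+\frac1{nF(h)}\Big).\tag{2}$$
The centring $b(h)$ may then be replaced by $\rho\mathcal Lr$ if $nF(h)\rho^2=O(1)$. It may be dropped if $nF(h)\rho^2\to0$, whereas [1] requires $nF(h)h^2\to0$.

The kernel $1-u^2$ is used in the numerical work of [1] but is excluded by its hypotheses. For log-concave designs satisfying (A1), it has the same leading bias as the uniform kernel and twice its variance.

In the next two theorems, $X\sim N(\mu,\Sigma)$ with $\Sigma e_j=\lambda_je_j$ and all $\lambda_j>0$. We put $a=\mu-\chi$ and write $\|\cdot\|_1$ for the trace norm. No decay condition is imposed on the eigenvalues beyond summability. The first of the two theorems dispenses with (A2).

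**Theorem 3 (Gaussian designs, arbitrary centre).** Assume (A3). Put
$$m=\rho(\rho+\Sigma)^{-1}a,\qquad \Sigma_\rho=\rho\Sigma(\rho+\Sigma)^{-1}.$$
As $h\to0$, we have $E[WZ_j]/EW=(1+o(1))m_j$ uniformly in $j$, and
$$\Big\|\frac{E[W\,Z\otimes Z]}{EW}-\Sigma_\rho-m\otimes m\Big\|_1=o(h^2),\qquad h^2\sim\operatorname{tr}\Sigma_\rho+\|m\|^2 .\tag{3}$$
Consequently, if $r(\chi+z)=r(\chi)+\langle g,z\rangle+\frac12\langle Bz,z\rangle+o(\|z\|^2)$ with $B$ bounded, then
$$b(h)=\langle g,m\rangle+\tfrac12\langle Bm,m\rangle+\tfrac12\operatorname{tr}(B\Sigma_\rho)+o\Big(h^2+\sum_j|g_jm_j|\Big).$$

For $L>0$, let $\mathcal C_L$ be the class of $r\in C^2(\mathcal H)$ with $|r|\le1$ and $\|\nabla^2r\|_1\le L$ everywhere. Define
$$J(\theta)=\frac12\sum_{\lambda_j>\theta}\Big(\log\frac{\lambda_j}{\theta}-1+\frac\theta{\lambda_j}\Big),$$
and let $\theta_n$ be the unique positive solution of $n\theta^2e^{-J(\theta)}=1$.

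**Theorem 4 (exact minimax risk).** Suppose that $\sum_ja_j^2/\lambda_j<\infty$ and that $\varepsilon\sim N(0,\sigma^2)$ is independent of $X$. Then
$$\inf_{\tilde r}\sup_{r\in\mathcal C_L}E(\tilde r-r(\chi))^2\sim(L\theta_n/2)^2 .$$
The infimum is over all estimators, which may depend on the design law.

**Corollary 5 (Brownian covariates).** Let $X$ be standard Brownian motion in $L^2[0,1]$, and assume (A3). Suppose that $d^{-1}\sum_{j\le d}\chi_j^2/\lambda_j\to\gamma<\infty$. This holds with $\gamma=0$ on the Cameron–Martin space, and with $\gamma=1$ for almost every Brownian path.

(a) We have $\rho\sim16h^4/(2+\gamma)^2$.

(b) Assume (A2) and $\mathcal Lr\ne0$. Every admissible bandwidth sequence satisfies
$$E(\hat r-r(\chi))^2\ge(1+o(1))\Big(\frac{(2+\gamma)^2\,\mathcal Lr}{64\log^2n}\Big)^2 .$$
Equality holds when $nF(h)/\log^4n\to\infty$ and $nF(h)=n^{o(1)}$.

(c) In the setting of Theorem 4, the minimax risk is asymptotic to $\big(2L/(9\pi^2\log^2n)\big)^2$. For $\chi\in\Sigma\mathcal H$, the estimator $\hat r$ attains this rate with the bandwidths in (b). At $\chi=0$ its maximal risk is then asymptotically $(9\pi^2/64)^2\approx1.93$ times the minimax risk.

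For comparison, (1) gives only a risk $o(1/\log n)$ in the setting of (b). A bias bound $O(h^2)$ gives $O(\log^{-2}n)$.

## 3. Proof of Theorem 1

Write $W=k(Q)$, where $k(u)=K(\sqrt{2u}/h)$, and put $G(u)=\int_u^\infty k$. Then $\rho=EG(Q)/EW$.

Let $f$ be $C^1$ with bounded gradient on a ball in $U_j$ centred at $\chi$, of radius greater than $h$. For every bounded Borel $k$ vanishing on $(q,\infty)$,
$$E[k(Q)Z_jf(X)]=E\big[G(Q)\,(\partial_jf+\beta_jf)(X)\big].\tag{4}$$
For continuous $k$ supported in a slightly larger interval, this is (A1) applied to $G(Q)f$, because $\partial_jG(Q)=-k(Q)Z_j$. Both sides are integrals of $k$ against finite signed measures, so the identity extends to Borel $k$. In finite dimension, the passage from $k$ to $G$ is the shadow-kernel device of mean-shift analysis [9].

**(a)** Taking $f=Z_j$ in (4) gives, for each fixed $j$,
$$E[WZ_j^2]/EW=\rho\,(1+O(h)).\tag{5}$$
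Summing over $j\le d$ yields $\limsup\rho/h^2\le1/d$. Since $d$ is arbitrary, $\rho=o(h^2)$.

Taking $f=1$ gives $E[WZ_j]/EW=O(\rho)$ for each $j$. The vectors $E[WZ]/(hEW)$ have norm at most one, and each of their coordinates tends to zero. They therefore tend weakly to zero. A first-order expansion of $r$ now gives $b(h)=o(h)$.

For the uniform kernel, $\ell=o(h^2)$ shows that $\|Z\|/h\to1$ in $P_h$-probability. If $\varphi'(0)$ exists, then $b(h)=E_h\varphi(\|Z\|)=\varphi'(0)h+o(h)$. Hence $\varphi'(0)=0$.

**(b)** Put
$$v_j(x)=\int_0^1\partial_jr(\chi+t(x-\chi))\,dt .$$
Then, on $U$,
$$r(X)-r(\chi)=\sum_jZ_jv_j(X),\qquad \partial_jv_j(x)=\int_0^1t\,\partial_j^2r(\chi+t(x-\chi))\,dt.\tag{6}$$
The partial sums of the series are bounded by $\|Z\|\sup_U\|\nabla r\|$. Apply (4) to each nonzero $v_j$ and sum over $j$. This gives
$$b(h)=\frac{E[G(Q)\Psi(X)]}{EW},\qquad \Psi=\sum_j(\partial_jv_j+\beta_jv_j).$$
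By (A2), the last series converges uniformly on $U$. Its terms are bounded and continuous at $\chi$. So $\Psi$ is continuous at $\chi$, and $\Psi(\chi)=\mathcal Lr$. Since $G(Q)\ge0$ vanishes for $\|Z\|>h$, the claim follows. ∎

## 4. Proof of Theorem 2

### The exponential limit

Integration by parts bounds $E_hT^2$ from below, and log-concavity bounds it from above. The two bounds meet only at the exponential law.

Apply (4) in direction $i$, with $k=1_{[0,q]}$ and $f=Z_iZ_j^2$. Then apply it in direction $j$, with $k(u)=(q-u)_+$ and $f=Z_j$. For fixed $i,j$ this gives
$$E_h[Z_i^2Z_j^2]=(1+2\delta_{ij}+O(h))\,E_h[(q-Q)Z_j^2]=(1+2\delta_{ij}+O(h))\,\tfrac12\ell^2E_hT^2 .$$
Let $R_d=\sum_{j\le d}Z_j^2$. Together with (5), we obtain
$$E_hR_d\sim d\ell,\qquad E_hR_d^2\sim\tfrac12d(d+2)\ell^2E_hT^2 .$$
The Cauchy–Schwarz inequality gives $\liminf E_hT^2\ge2d/(d+2)$ for every $d$. Hence
$$\liminf_{h\to0}E_hT^2\ge2.\tag{7}$$

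Log-concavity of the law implies that $F$ is log-concave. Since $F$ is nondecreasing and $\sqrt{2u}$ is concave, $u\mapsto P(Q\le u)$ is log-concave too. Thus $S(x)=P_h(T\ge x)$ is log-concave on $[0,\infty)$, with $S(0)=1$ and $\int_0^\infty S=1$.

We now use the single-crossing argument familiar from reliability theory. The concave function $x+\log S(x)$ vanishes at $0$. So $S(x)-e^{-x}$ is first nonnegative and then nonpositive. Its total integral is zero, and therefore
$$I(y):=\int_0^y(S(x)-e^{-x})\,dx=e^{-y}-\int_y^\infty S\ \ge0 .$$
By (7), $\int_0^\infty I=1-\frac12E_hT^2\to0$. As $I$ is $1$-Lipschitz, it tends to zero uniformly. Monotonicity of $S$ then gives $S(x)\to e^{-x}$ for every $x>0$. Together with $I\geq 0$, it also gives $S(x)\le e^{1-x}$.

There is no atom at $Q=0$, since an atom would contradict $\ell=o(q)$. On $(0,\infty)$ the distribution function of $Q$ is locally Lipschitz, by log-concavity. So $T$ has a density $p=-S'$, for which we take a one-sided derivative.

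The concave functions $\log S$ converge to $-x$, so their one-sided derivatives converge locally uniformly on $(0,\infty)$. Combining this with the convergence of $S$ and its tail bound, we get, for every $c\ge0$,
$$p(x)\to e^{-x}\ \text{ locally uniformly on }(0,\infty),\qquad \int_0^\infty(1+x)^c\,|p(x)-e^{-x}|\,dx\to0 .\tag{8}$$

Define
$$\tilde k(x)=\frac{k(q-\ell x)}{K_0(1)(\ell/q)^\kappa}\quad(0\le x\le q/\ell),$$
and set $\tilde k=0$ elsewhere. By (A3) and $\ell=o(q)$, we have $0\le\tilde k(x)\le Cx^\kappa$ and $\tilde k(x)\to x^\kappa$ for $x>0$. Hence (8) gives, for $c>0$,
$$E_h\tilde k(T)^c\to\Gamma(c\kappa+1),\qquad \frac\rho\ell=\frac{E_h\int_0^T\tilde k}{E_h\tilde k(T)}\to\frac{\Gamma(\kappa+2)/(\kappa+1)}{\Gamma(\kappa+1)}=1.\tag{9}$$
This proves (a).

### From the smoothing bias to the estimator

The following reduction is of a standard kind; compare [1, 3, 4].

**Proposition 6.** In any normed space, suppose that the bandwidth is admissible and that $E_hW^4\le C(E_hW)^4$. Put $s^2=EW^2/(n(EW)^2)$. Then
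$$E\hat r-r(\chi)=b(h)+o(s^2),\qquad\operatorname{Var}\hat r\sim\sigma^2s^2 .$$
Under the uniform integrability condition of Theorem 2, $(\hat r-r(\chi)-b(h))/s\Rightarrow N(0,\sigma^2)$.

*Proof.* Put $N=nF(h)$, so that $s^2\asymp1/N$. Let $w_i=W_i/(nEW)$ and $\bar w=\sum_iw_i$, and let $\Omega_0=\{\bar w>1/2\}$. Then $E\bar w=1$ and $\operatorname{Var}\bar w\le s^2$. Since $w_i\ge0$, we have $Ee^{-t\bar w}\le e^{-t+t^2s^2/2}$ for $t\ge0$. Hence
$$P(\Omega_0^c)\le e^{-1/(8s^2)}.$$
The conditional second moment of $\hat r$ given the covariates is bounded. So $\Omega_0^c$ contributes $o(s^2)$ to the first two moments of $\hat r-r(\chi)-b(h)$.

On $\Omega_0$ this variable equals $(V_1+V_2)/\bar w$, where
$$V_1=\sum_iw_i\big(r(X_i)-r(\chi)-b(h)\big),\qquad V_2=\sum_iw_i\varepsilon_i .$$
We have $EV_1=0$, and $EV_1^2=o(s^2)$ by continuity of $r$. Thus $E[V_1^2/\bar w^2;\Omega_0]=o(s^2)$. By Cauchy–Schwarz,
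$$E[V_1/\bar w;\Omega_0]=E[V_1(1-\bar w)/\bar w;\Omega_0]-E[V_1;\Omega_0^c]=o(s^2).$$

The term $V_2$ is conditionally centred. The variable $R=s^{-2}\sum_iw_i^2$ has mean one and variance at most $C/N$. The variable $\bar w^{-2}1_{\Omega_0}$ is bounded and tends to one in probability. Hence
$$E[V_2^2/\bar w^2;\Omega_0]=(\sigma^2+o(1))\,s^2E[R\bar w^{-2};\Omega_0]\sim\sigma^2s^2 .$$
This proves the two moment statements.

For $\eta,M>0$, the Lindeberg sum of $V_2/s$ at level $\eta$ is at most
$$\sup_{\|x-\chi\|\le h}E[\varepsilon^2;|\varepsilon|>M\mid X=x]+\frac{CM^4}{\eta^2N}.$$
Let $n\to\infty$ and then $M\to\infty$. The Lindeberg and Slutsky theorems finish the proof. ∎

If the design is log-concave, (9) gives the fourth-moment condition and $s^2\sim c_\kappa/(nF(h))$. If $\kappa=0$, the same conclusions hold because $W$ is bounded and tends to $K_0(1)$ in $P_h$-probability. This proves Theorem 2(b). ∎

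## 5. Proof of Theorem 3

**Lemma 7.** Let $Z\sim N(a,\Sigma)$ and $Q_\alpha=\frac12\sum_j\alpha_jZ_j^2$, where $0\le\alpha_j\le1$. For bounded Borel $k$, put
$$k_j(u)=\int_0^\infty k(u+\alpha_j\lambda_jy)\,e^{-y}\,dy .$$
If $f$ is $C^1$, and $f$ and $\partial_jf$ have polynomial growth, then
$$E[k(Q_\alpha)Z_jf]=E[k_j(Q_\alpha)(a_jf+\lambda_j\partial_jf)].\tag{10}$$

*Proof.* If $\alpha_j=0$, this is Gaussian integration by parts in the $j$th coordinate. Otherwise $k_j$ is bounded and Lipschitz, and $k_j-\alpha_j\lambda_jk_j'=k$ almost everywhere. Gaussian integration by parts gives
$$E[(Z_j-a_j)k_jf]=\lambda_jE[k_j\partial_jf+\alpha_jZ_jk_j'f].$$
Rearranging proves (10). ∎

In this section all $\alpha_j=1$. Gaussian laws are log-concave, so (8) and (9) apply. Since $\rho\sim\ell$, it suffices to prove the theorem with $\ell$ in place of $\rho$. Put $t_j=\ell/\lambda_j$, so that $m_j=a_jt_j/(1+t_j)$.

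Splitting the integral at $1$ shows that, for all $t>0$ and all integrable $\psi$,
$$\Big|\int_0^\infty\psi(y)\,te^{-ty}\,dy\Big|\le\frac{2t}{1+t}\Big(\sup_{[0,1]}|\psi|+\int_0^\infty|\psi|\Big).\tag{11}$$

**First moments.** By (8),
$$\frac{Ek(Q+\ell y)}{EW}=\frac{\int\tilde k(x)p(x+y)\,dx}{\int\tilde k(x)p(x)\,dx}\longrightarrow e^{-y},$$
both uniformly and in $L^1(0,\infty)$. So (11) gives, uniformly in $j$,
$$\frac{Ek_j(Q)}{EW}=(1+o(1))\frac{t_j}{1+t_j}.\tag{12}$$
Formula (10) with $f=1$ now proves the first assertion.

Put $\zeta(x)=E_h[Z\mid T=x]$. Since (10) holds for arbitrary bounded $k$, it also shows that, almost everywhere on $\{p>0\}$,
$$\zeta_j(x)=\frac{a_j}{p(x)}\int_0^\infty p(x+y)\,t_je^{-t_jy}\,dy .$$
By (8) and (11), $\|\zeta(x)-m\|=o(\|m\|)$ locally uniformly in $x>0$. Also $\|\zeta\|\le h$. Split the expectation according to whether $T\in[\eta,1/\eta]$, use (8), and let $\eta\downarrow0$. This gives
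$$E_h\big[(1+T)^{\kappa+1}\|\zeta(T)-m\|\big]=o(h+\|m\|).\tag{13}$$

**Second moments.** Let $\xi$ be the random vector with coordinates
$$\xi_j=\frac{a_jk_j(Q)}{E_hW}=\frac{a_j}{E_h\tilde k(T)}\int_0^T\tilde k(T-y)\,t_je^{-t_jy}\,dy .$$
It is a function of $T$. Since $|\xi_j|\le C|a_j|T^\kappa\min(1,t_jT)$, we have $\|\xi\|\le C(1+T)^{\kappa+1}\|m\|$. By (12), $\|E_h\xi-m\|=o(\|m\|)$.

Taking $f=Z_i$ in (10) gives
$$\frac{E[W\,Z\otimes Z]}{EW}=\operatorname{diag}\Big(\frac{\lambda_jEk_j(Q)}{EW}\Big)+E_h[\xi\otimes\zeta(T)].$$
By (12), the first term differs from $\Sigma_\ell$ by $o(\operatorname{tr}\Sigma_\ell)$ in trace norm. By (13), the second differs from $m\otimes m$ by $o(h^2+\|m\|^2)$ in trace norm.

By (8), the trace of the left side is $h^2-O(\ell)\sim h^2$. Taking traces gives the second relation in (3), and the first then follows. Inserting these moments into the Taylor expansion of $r$ gives the formula for $b(h)$. ∎

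## 6. Proof of Theorem 4

We use weights analogous to Pinsker's weights and to Gaussian reverse water-filling. For $\theta>0$, put
$$\alpha_j=(1-\theta/\lambda_j)_+,\qquad D=D(\theta)=\sum_j\alpha_j .$$
Only finitely many $\alpha_j$ are nonzero. The function $D$ is nonincreasing, $D(\theta)\to\infty$ as $\theta\to0$, and
$$\theta J'(\theta)=-D(\theta)/2.\tag{14}$$
In particular, $\theta_n$ is well defined and tends to zero.

Let $P^{(c)}=N(c,\Sigma)$, with expectation $E^{(c)}$. The law of $Z$ is $P^{(a)}$. Direct integration gives
$$E^{(0)}e^{-Q_\alpha/\theta}=\prod_{\lambda_j>\theta}(\theta/\lambda_j)^{1/2}=e^{-J(\theta)-D/2}.\tag{15}$$
Anderson's inequality [10] says that translating a centred Gaussian law cannot increase the measure of a symmetric convex set. Hence, for every $c$ and every nonincreasing $k\ge0$,
$$E^{(c)}k(Q_\alpha)\le E^{(0)}k(Q_\alpha).\tag{16}$$
Fix $\eta\in(0,1)$.

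### Lower bound

Take $\theta=(1-\eta)\theta_n$ and $q_0=\theta D/2$. Fix $f\in C^2(\mathbb R)$ that vanishes on $(-\infty,0]$, with $0\le f'\le1$ and $f'=1$ on $[\eta,\infty)$. Define
$$r_1(\chi+z)=\frac{L\theta}{2(1+\eta)}\,f\Big(1-\frac{Q_\alpha(z)}{q_0}\Big).$$
With $A=\operatorname{diag}(\alpha_j)$, its Hessian is
$$\frac{L}{(1+\eta)D}\Big(-f'A+\frac{f''}{q_0}\,Az\otimes Az\Big).$$
On the support of $r_1$ we have $\|Az\|^2\le2Q_\alpha\le2q_0$. So the trace norm of the Hessian is at most $L(1+2\|f''\|_\infty/D)/(1+\eta)$. Thus $\pm r_1\in\mathcal C_L$ for large $n$.

By (16), Markov's inequality and (15), we have $P(Q_\alpha\le q_0)\le e^{-J(\theta)}$. The Kullback–Leibler divergence between the laws of the sample under $r_1$ and $-r_1$ is therefore
$$\frac{2n}{\sigma^2}E\,r_1(X)^2\le Cn\theta^2e^{-J(\theta)}\le C(1-\eta)^{D(\theta_n)/2}\to0,$$
where the second inequality uses (14). So the total variation distance between these two laws tends to zero.

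For all real $t$ and $\delta$, we have $\frac12[(t-\delta)^2+(t+\delta)^2]\ge\delta^2$. Integrate this against the minimum of the two laws, as in Le Cam's two-point method. Every estimator then has maximal risk at least
$$(1-o(1))\,r_1(\chi)^2\ge(1-o(1))\frac{(1-\eta)^4}{(1+\eta)^2}\Big(\frac{L\theta_n}2\Big)^2 .$$

### Upper bound

Now take
$$\theta=(1+\eta)\theta_n,\qquad q_0=\theta\big(D/2-D^{2/3}\big),\qquad k(u)=\min\big(1,e^{(q_0-u)/\theta}\big).$$
Let $\Lambda=dP^{(0)}/dP^{(a)}$ be the Cameron–Martin density. Define
$$\tilde r=\frac1{nE^{(0)}k(Q_\alpha)}\sum_{i=1}^nY_i\,\Lambda(X_i-\chi)\,k\big(Q_\alpha(X_i-\chi)\big).$$

Let $\nu$ be the probability measure proportional to $e^{-Q_\alpha/\theta}P^{(0)}$. Under $\nu$, the coordinates with $\alpha_j>0$ are independent $N(0,\theta)$ variables. So $Q_\alpha/\theta$ has mean $D/2$ and variance at most $D/2$. Put $\Delta=(q_0-Q_\alpha)_+/\theta$. Chebyshev's inequality gives $\nu(\Delta=0)\to1$. Since $k(Q_\alpha)=e^{(q_0-Q_\alpha)/\theta}e^{-\Delta}$, formula (15) yields
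$$E^{(0)}k(Q_\alpha)\sim e^{-J(\theta)-D^{2/3}}.\tag{17}$$

*Bias.* We claim that, for every $j$,
$$\lambda_jk_j(u)\le\big(\theta+(q_0-u)_+\big)k(u).\tag{18}$$
If $\lambda_j\le\theta$, then $k_j=k$ and (18) is clear. Otherwise put $c=\lambda_j-\theta=\alpha_j\lambda_j$. For $u\ge q_0$, integration gives $\lambda_jk_j(u)=\theta k(u)$. For $u<q_0$, it gives
$$\lambda_jk_j(u)=\theta+c\big(1-e^{-(q_0-u)/c}\big)\le\theta+q_0-u .$$
This proves (18).

Let $r\in\mathcal C_L$. Taylor's formula gives $\|\nabla r\|\le2\sqrt L$, and the functions in (6) satisfy $\sum_j|\partial_jv_j|\le L/2$. Apply (10) under $P^{(0)}$ to each $v_j$, sum over $j$, and use (18):
$$|E\tilde r-r(\chi)|\le\frac{L\theta}2\,\frac{E_\nu[(1+\Delta)e^{-\Delta}]}{E_\nu e^{-\Delta}}\le\frac{L\theta}{2\,\nu(\Delta=0)}=(1+o(1))\frac{L\theta}2 .$$

*Variance.* We have $\Lambda^2\,dP^{(a)}=\exp\big(\sum_ja_j^2/\lambda_j\big)\,dP^{(-a)}$. Using $k^2\le k$, then (16), (17) and (14), we get
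$$\operatorname{Var}\tilde r\le\frac{C}{nE^{(0)}k(Q_\alpha)}\le C\theta_n^2\exp\Big(D^{2/3}-\frac D2\log(1+\eta)\Big)=o(\theta_n^2).$$

Both bounds are uniform over $\mathcal C_L$. Letting $\eta\downarrow0$ in the upper and lower bounds proves the theorem. ∎

## 7. Proof of Corollary 5

**(a)** Here $\lambda_j=\pi^{-2}(j-\frac12)^{-2}$. The points $y_j=\sqrt{\rho/\lambda_j}$ have spacing $\pi\sqrt\rho$. Riemann sums, with summation by parts in the second formula, give
$$\operatorname{tr}\Sigma_\rho=\rho\sum_j\frac1{1+y_j^2}\sim\frac{\sqrt\rho}2,\qquad \|m\|^2=\rho\sum_j\frac{\chi_j^2}{\lambda_j}\frac{y_j^2}{(1+y_j^2)^2}=\Big(\frac\gamma4+o(1)\Big)\sqrt\rho .$$
So (3) gives $h^2\sim(2+\gamma)\sqrt\rho/4$, which is (a).

**(b)** Put $F_1(q)=\int_0^qP(Q\le u)\,du=\ell F(h)$. Then
$$(\log F_1)'(q)=\frac1\ell\sim\frac{(2+\gamma)^2}{64q^2}.$$
Integrating, and noting that $\log\ell=O(\log(1/h))$, we obtain
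$$-\log F(h)\sim\frac{(2+\gamma)^2}{32h^2},\qquad \rho\sim\frac{(2+\gamma)^2}{64\log^2F(h)}.$$
Admissibility gives $F(h)\ge1/n$ for large $n$. Both claims now follow from (2).

**(c)** Another Riemann sum gives
$$J(\theta)\sim\frac1{2\pi\sqrt\theta}\int_0^1(y^2-1-2\log y)\,dy=\frac2{3\pi\sqrt\theta}.$$
Hence $\theta_n\sim4/(9\pi^2\log^2n)$, and Theorem 4 gives the minimax risk.

For $\hat r$, use (6) and (10) with all $\alpha_j=1$. Since $\lambda_jk_j\le G$,
$$\sup_{r\in\mathcal C_L}|b(h)|\le\rho\,\big(L/2+2\sqrt L\,\|\Sigma^{-1}\chi\|\big).$$
At $\chi=0$, Theorem 1 shows that $r(x)=\cos(\sqrt L\,x_1)$ attains this bound asymptotically. The moment estimates of Proposition 6 are uniform over $\mathcal C_L$, because this class is uniformly bounded and uniformly Lipschitz.

With the bandwidths in (b), we have $\rho\sim1/(16\log^2n)$ and the variance is $o(\rho^2)$. The maximal risk is therefore $O(\log^{-4}n)$. At $\chi=0$ it is asymptotic to $\big(L/(32\log^2n)\big)^2$, which gives the stated ratio. ∎
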